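\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{Ques}{Question}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\Ld}{\operatorname{Ld}}
\newcommand{\Tdeg}{\operatorname{Tdeg}}

\begin{document}

\title{On isoperimetric profiles of birationally commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Coulhon--Saloff-Coste inequality for birationally commutative, and more generally birationally PI, connected graded domains. We compute the isoperimetric profile of the skew group ring of any virtually polycyclic group of birational maps in terms of degree growth.
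\end{abstract}

\maketitle

\section*{Introduction}

In a finitely generated group, fast growth forces large boundaries. This is the inequality of Coulhon and Saloff-Coste \cite{CSC}. Gromov \cite{Gromov} carried the relevant notions over to algebras. Throughout, $K$ is an arbitrary field, $|W|$ denotes dimension over $K$, and $V/W$ stands for $V/(V\cap W)$.

\begin{Def}
A \emph{subframe} of an algebra $A$ is a finite dimensional subspace containing $1$. It is a \emph{frame} if it generates $A$. For a subframe $T$ put $\partial_T(W)=TW/W$. The \emph{isoperimetric profile} and the \emph{F\o lner function} are
\[
I_*(n;A,T)=\min_{|W|=n}|\partial_T(W)|,\qquad
F_*(n;A,T)=\inf\{|W| : W\neq0,\ |\partial_T(W)|\le |W|/n\},
\]
where $W$ ranges over finite dimensional subspaces of $A$.
\end{Def}

Gromov asked whether the growth of a domain is bounded by its F\o lner function \cite[Section 1.9]{Gromov}. D'Adderio \cite{DA} showed that this fails for a localization of the Weyl algebra. He also showed that many familiar algebras do have the expected profile $n^{(e-1)/e}$, where $e$ is the $GK$-dimension. The exponent of the profile is recorded by Zhang's lower transcendence degree $\Ld$ \cite{Zhang}.

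The lower bounds in \cite{DA,FSS,Zhang} come from comparison with a polynomial ring or an ordered semigroup algebra, and from a gain of one for each Ore extension. Let $L$ be a function field in $d$ variables with an automorphism $\sigma$. The Ore extension bound gives $\Ld L[t^{\pm1};\sigma]\ge d+1$, whatever $\sigma$ is. But the finitely generated graded subalgebras of $L[t;\sigma]$ can have $GK$-dimension $d^2+1$, or exponential growth, depending on the dynamics of $\sigma$. We show that the profile detects this dynamics exactly.

\begin{Def}
A connected graded domain $A\ne K$ is \emph{birationally PI} if its nonzero homogeneous elements form a right Ore set, with ring of fractions $D[t^{\pm1};\sigma]$, where the division algebra $D$ is finite dimensional over its center $L$. It is \emph{birationally commutative} if $D=L$. We write $Q(A)$ for its quotient division algebra.
\end{Def}

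Our first result answers Gromov's question positively for these algebras. It needs no noetherian hypothesis and no hypothesis on $\sigma$.

\begin{Main}\label{T1}
Let $A$ be a finitely generated birationally PI connected graded domain with frame $T$, and let $\Phi(\lambda)=\min\{n:|T^n|>\lambda\}$. There is a constant $C$ such that $|T^n|\le C F_*(Cn;A,T)$ for all $n$, and
\[
|\partial_T(W)|\ge \frac{|W|}{C\,\Phi(C|W|)}
\]
for all nonzero finite dimensional subspaces $W\subset A$.
\end{Main}

The second result is a formula for the profile. Let $L=K(x_1,\dots,x_r)$ have transcendence degree $d\ge1$. Let a finitely generated group $\Gamma$, with balls $B(n)$, act on $L$ by $K$-automorphisms. The \emph{degree growth} of the action is
\[
\Delta(n)=\max\,[L:K(f_1,\dots,f_d)],
\]
where $f_1,\dots,f_d$ ranges over the transcendence bases contained in $\{g(x_i):g\in B(n),\ 1\le i\le r\}$.

\begin{Main}\label{T2}
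Let $\Gamma$ be infinite and virtually polycyclic, and put $G(n)=|B(n)|\,n^d\,\Delta(n)$. The skew group ring $L\rtimes\Gamma$ satisfies
\[
F_*(n;L\rtimes\Gamma)\sim G(n),\qquad I_*(n;L\rtimes\Gamma)\sim \frac{n}{\min\{m:G(m)>n\}}.
\]
\end{Main}

The next theorem computes the Gelfand--Kirillov transcendence degree $\Tdeg$. In particular, the $GK$-dimension of $A$ depends only on the ungraded division algebra $Q(A)$.

\begin{Main}\label{T3}
Let $A$ and $T$ be as in Theorem \ref{T1}.
\begin{itemize}
\item[(i)] We have $\Tdeg Q(A)=\GK A$ and $\Ld A=\liminf \log|T^n|/\log n$.
\item[(ii)] If $L$ is finitely generated of transcendence degree $d\ge1$, and $\Delta$ is the degree growth of $\sigma$ on $L$, then $\GK A=d+1+\limsup\log\Delta(n)/\log n$.
\item[(iii)] If $Q(A)\subset Q(B)$ for a finitely generated right Ore domain $B$, then $\GK B\ge \GK A$. If moreover $Q(B)$ is infinite dimensional as a left $Q(A)$-space, then $\GK B\ge\GK A+1$.
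\end{itemize}
\end{Main}

Some explicit profiles follow.

\begin{Main}\label{T4}
Let $X$ be an integral projective variety of positive dimension over an algebraically closed field $K$.
\begin{itemize}
\item[(i)] If $\sigma\in\operatorname{Aut}X$ and $\mathcal L$ is $\sigma$-ample, the twisted homogeneous coordinate ring $B(X,\mathcal L,\sigma)$ has profile $n^{(e-1)/e}$, where $e$ is its $GK$-dimension. In particular it is $\Ld$-stable, i.e.\ $\Ld=\GK$.
\item[(ii)] If $K=\mathbb C$ and $\sigma$ is a birational self-map of $X$ with first dynamical degree greater than $1$, then $K(X)[t^{\pm1};\sigma]$ has profile $n/\log n$.
\item[(iii)] If $K=\mathbb C$ and $\sigma$ is a birational self-map of a surface $X$, then $K(X)[t^{\pm1};\sigma]$ has profile $n^{2/3}$, $n^{3/4}$, $n^{4/5}$ or $n/\log n$, according as $\deg\sigma^n$ is bounded, linear, quadratic or exponential.
\end{itemize}
\end{Main}

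The closest earlier results concern growth rather than isoperimetry. When $\sigma$ is an automorphism of a projective variety, Rogalski and Zhang \cite{RZ} computed the $GK$-dimension of the graded subalgebras of $L[t;\sigma]$ which are ``big'' in a technical sense. They deduced the value of $\Tdeg$ for twisted homogeneous coordinate rings. Rogalski \cite{Rog} computed the $GK$-dimension of big subalgebras for birational maps of surfaces. Theorem \ref{T3} holds in all dimensions, for all birational maps, and without bigness. For commutative $A$, part (iii) is Bell's solution of a conjecture of Small \cite{Bell}. Bell's general inequality, combined with part (i), gives (iii) with $\Ld A$ in place of $\GK A$; we give a direct proof.

The main new tool is Proposition \ref{plun}, a Pl\"unnecke inequality in which the almost invariant subspace may move. Choosing a subspace which optimizes a submodular function is a familiar step in Pl\"unnecke's theory; see Petridis \cite{Pet} and, for fields, Lecouvey \cite{Lec}. Our addition is to integrate over the slope parameter. This gives a quantity which is Lipschitz in the subspace, so errors add up instead of multiplying.

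The four sections are organized as follows.
\begin{itemize}
\item Section 1 collects elementary facts on F\o lner functions.
\item Section 2 proves the Pl\"unnecke inequality, an isoperimetric inequality for skew group rings, and Theorem \ref{T1}.
\item Section 3 proves Theorems \ref{T2} and \ref{T4}.
\item Section 4 proves Theorem \ref{T3} and records what remains open.
\end{itemize}

\section{Definitions and basic properties}

The word \emph{subspace} means finite dimensional $K$-subspace unless we say otherwise. We write $f\preceq g$ if $f(n)\le Cg(Cn)$ for some integer $C$ and all large $n$. We write $f\sim g$ if $f\preceq g\preceq f$. The definition of $F_*$ applies equally to a left module $M$, and we then write $F_*(n;M,T)$.

\subsection{Change of subframe}

\begin{Lem}\label{frame}
Let $T$ be a subframe of an algebra $R$. Consider the elements $a\in R$ for which there is a constant $C$ with $|aW/W|\le C|\partial_T(W)|$ for all subspaces $W$ of all left $R$-modules. They form a subalgebra which contains $T$ and contains the inverse of each of its elements that is a unit of $R$.
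\end{Lem}
\begin{proof}
Both $|(a+b)W/W|$ and $|abW/W|$ are at most $|aW/W|+|bW/W|$. For a unit $a$ we have $|a^{-1}W/W|=|aW/W|$.
\end{proof}

If $T$ generates $R$ under these operations, the classes of $F_*$ and $I_*$ do not depend on $T$, and we omit it. These classes are unchanged by localization at a right Ore set of regular elements, since right multiplication by a common denominator preserves dimensions of boundaries \cite[Section 2.2]{DA}.

\subsection{F\o lner function and growth}

\begin{Lem}\label{balls}
Let $T$ be a frame of an algebra $A$.
\begin{itemize}
\item[(i)] If $e>\GK A$, then for all large $n$ there is $m$ with $|T^{m+1}|\le(1+1/n)|T^m|$ and $|T^m|\le n^e$.
\item[(ii)] $\liminf\log F_*(n)/\log n\le\liminf\log|T^n|/\log n$.
\item[(iii)] If $|T^{2n}|/|T^n|$ is bounded, then $F_*(n)\preceq|T^n|$.
\end{itemize}
\end{Lem}
\begin{proof}
If $|T^N|\le N^{e'}$, some $m<N$ satisfies $|T^{m+1}|/|T^m|\le N^{e'/N}$. This is at most $1+1/n$ whenever $n\le N/(2e'\log N)$, which gives (i) and (ii). For (iii), apply the same pigeonhole argument to $N\le m<2N$.
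\end{proof}

\subsection{F\o lner function and isoperimetric profile}

\begin{Lem}\label{profile}
Suppose that $I_*(a+b)\le I_*(a)+I_*(b)$ for all $a,b$. Suppose also that $F_*\sim G$, where $G$ is positive, nondecreasing, and satisfies $G(m)\le C(m/n)^2G(n)$ for $m\le n$. Put $\Phi_G(N)=\min\{m:G(m)>N\}$. Then $I_*(N)\sim N/\Phi_G(N)$.
\end{Lem}
\begin{proof}
By the hypothesis on $G$, multiplying $N$ by a constant changes $\Phi_G(N)$ by a bounded factor. Hence $F_*(n)>N$ for some $n=O(\Phi_G(N))$, and then $I_*(N)>N/n$.

Conversely, fix $C_1$ with $F_*(n)\le\theta(n):=C_1G(C_1n)$. For large $N$ let $k$ be maximal with $\theta(2^k)\le N$. Then $2^k$ is comparable to $\Phi_G(N)$. Write $N$ greedily as a sum of terms $F_*(2^k),F_*(2^{k-1}),\dots,F_*(1)$ and a bounded remainder. For $i<k$, the terms $F_*(2^i)$ add up to at most $\theta(2^{i+1})\le C4^{i+1-k}N$. Therefore
\[
I_*(N)\le \frac N{2^k}+\sum_{i<k}\frac{C4^{i+1-k}N}{2^i}+O(1)=O(N/2^k).\qedhere
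\]
\end{proof}

The subadditivity hypothesis holds in $L\rtimes\Gamma$ when $\Gamma$ is infinite. Indeed, given subspaces $W$ and $W'$, the sum $W+W'g$ is direct for a suitable $g\in\Gamma$.

\section{Isoperimetric inequalities}

\subsection{Submodular functions}

Let $M$ be a $K$-vector space. Let $\rho$ be a nondecreasing integer valued function on its subspaces which vanishes exactly on $0$ and satisfies
\[
\rho(X+Y)+\rho(X\cap Y)\le\rho(X)+\rho(Y).
\]
For $\lambda>0$ and a subspace $W$, put
\[
m_\lambda(W)=\max_{X\subset W}\bigl(\lambda|X|-\rho(X)\bigr).
\]

\begin{Lem}\label{sub}
There is a largest subspace $X_\lambda(W)$ attaining this maximum. Moreover:
\begin{itemize}
\item[(i)] if a linear automorphism $a$ of $M$ preserves $\rho$ and $aW\subset W'$, then $aX_\lambda(W)\subset X_\lambda(W')$;
\item[(ii)] if $W\subset W'$, then $0\le m_\lambda(W')-m_\lambda(W)\le\lambda|W'/W|$;
\item[(iii)] $\displaystyle m_\lambda(W)=\int_0^\lambda|X_\mu(W)|\,d\mu$ and $\displaystyle |W|=\int_0^\infty\rho(X_\mu(W))\,\frac{d\mu}{\mu^2}$.
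\end{itemize}
\end{Lem}
\begin{proof}
Put $\varphi(X)=\lambda|X|-\rho(X)$. Suppose that $X$ is a maximizer in $W_1\subset W'$ and $X'$ is a maximizer in $W'$. Then
\[
\varphi(X+X')\ge\varphi(X)+\varphi(X')-\varphi(X\cap X')\ge\varphi(X'),
\]
so $X+X'$ is a maximizer in $W'$. The case $W_1=W'$ gives the existence of $X_\lambda$, and the case $W_1=aW$ gives (i). For (ii), intersect $X_\lambda(W')$ with $W$.

The function $\lambda\mapsto m_\lambda(W)$ is a maximum of finitely many affine functions, and it vanishes near $0$. Away from finitely many points its derivative is $|X_\lambda(W)|$. Hence the derivative of $m_\lambda(W)/\lambda$ is $\rho(X_\lambda(W))/\lambda^2$. Since $m_\lambda(W)/\lambda\to|W|$ as $\lambda\to\infty$, (iii) follows.
\end{proof}

\subsection{A Pl\"unnecke inequality}

Let $L$ be any field containing $K$, and let $M$ be an $L$-vector space. For a subframe $U$ of $L$, the function $\rho(X)=|UX|$ satisfies the above conditions. Since $L$ is commutative, it is invariant under multiplication by $L^\times$. Write $m_\lambda(U,W)$ for the corresponding maximum. It vanishes for $\lambda\le1$. Define
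\[
\Psi(U,W)=\int_1^2m_\lambda(U,W)\,\frac{d\lambda}{\lambda}.
\]
Note that $\Psi(K,W)=(1-\log2)|W|\ge\frac3{10}|W|$.

\begin{Lem}\label{psi}
For subframes $U,V$ of $L$ and subspaces $W,W'$ of $M$,
\[
\Psi(U,W')\ge\Psi(U,W)-|W/W'|,\qquad \Psi(UV,W)\ge\Psi(U,W)-2|\partial_V(W)|.
\]
\end{Lem}
\begin{proof}
The first inequality follows from Lemma \ref{sub}(ii), applied to $W\cap W'\subset W$ and to $W\cap W'\subset W'$.

For the second, let $X_\lambda$ and $X'_\lambda$ be the largest maximizers for $\rho(X)=|UX|$ in $W$ and in $VW$. By Lemma \ref{sub}(i), $VX_\lambda\subset X'_\lambda$. Therefore
\[
m_\lambda(UV,W)\ge\lambda|X_\lambda|-|UX'_\lambda|=m_\lambda(U,VW)-\lambda\bigl(|X'_\lambda|-|X_\lambda|\bigr).
\]
Divide by $\lambda$ and integrate. We have $\Psi(U,VW)\ge\Psi(U,W)$, and Lemma \ref{sub}(ii),(iii) gives
\[
\int_1^2\bigl(|X'_\lambda|-|X_\lambda|\bigr)\,d\lambda=m_2(U,VW)-m_2(U,W)\le2|\partial_V(W)|.\qedhere
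\]
\end{proof}

\begin{Prop}\label{plun}
Let $V_1,\dots,V_n$ be subframes of $L$, and let $W_1,\dots,W_n$ be subspaces of $M$ with $W_1\ne0$. Put $W_0=W_{n+1}=0$ and
\[
\varepsilon_j=|(V_jW_j+W_{j-1}+W_{j+1})/W_j|.
\]
If $\sum_j\varepsilon_j\le|W_1|/20$, then there is $X\subset W_n$ with $|X|\ge|W_1|/7$ and $|V_1\cdots V_nX|\le3|W_1|$. In particular $|V_1\cdots V_n|\le3|W_1|$.
\end{Prop}
\begin{proof}
Put $U=V_1\cdots V_n$. Start from $\Psi(K,W_1)$. Using Lemma \ref{psi}, alternately multiply the first argument by $V_j$ and replace $W_j$ by $W_{j+1}$. We obtain
\[
m_2(U,W_n)\ge\Psi(U,W_n)\ge\tfrac3{10}|W_1|-3\sum_j\varepsilon_j\ge\tfrac3{20}|W_1|.
\]
So some $X\subset W_n$ satisfies $2|X|-|UX|\ge\frac3{20}|W_1|$. Since $|UX|\ge|X|$, we have $|X|\ge|W_1|/7$. Also $|UX|\le2|W_n|\le2(|W_1|+\sum_j\varepsilon_j)\le3|W_1|$.
\end{proof}

\subsection{Skew group rings}

Let $\Gamma$ act on $L$ by $K$-automorphisms, so that $ga=g(a)g$ in $L\rtimes\Gamma$. Fix a finite symmetric generating set $S$ containing $1$. Let $F_\circ(n;\Gamma)$ be the least cardinality of a nonempty finite set $\Omega$ with $|S\Omega\setminus\Omega|\le|\Omega|/n$.

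A \emph{path of length $n$} is a sequence $g_1=1,g_2,\dots,g_n$ with $g_{j+1}\in g_jS$. Consecutive terms may be equal. For a subframe $V$ of $L$, put
\[
P_V(n)=\max|g_1(V)g_2(V)\cdots g_n(V)|,
\]
the maximum being over all paths of length $n$.

\begin{Thm}\label{lower}
Let $\Gamma$ be left orderable, let $M=\bigoplus_{g\in\Gamma}M_g$ be a graded left $L\rtimes\Gamma$-module, and let $T=V+KS$. Then
\[
F_*(40n;M,T)\ge\tfrac16\,F_\circ(n;\Gamma)\,P_V(n).
\]
\end{Thm}
\begin{proof}
Let $0\ne W\subset M$ satisfy $|\partial_T(W)|\le|W|/(40n)$. As in \cite{Gromov,Zhang}, we first pass to the span $gr(W)$ of the leading terms of $W$ for a left invariant order. We have $|gr(W)|=|W|$ and $T\,gr(W)\subset gr(TW)$. So we may assume that $W=\bigoplus_hW_h$ is graded. Put $b_h=|(TW)_h|-|W_h|$, so that $\sum_hb_h\le|W|/(40n)$.

Choose a path $g_1,\dots,g_n$ attaining $P_V(n)$, and put $\mu=P_V(n)/3$. For $h\in\Gamma$ consider
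\[
Y_j=g_jW_{g_j^{-1}h}\subset M_h,\qquad V_j=g_j(V).
\]
Then $Y_1=W_h$. The spaces $V_jY_j$, $Y_{j-1}$ and $Y_{j+1}$ lie in $g_j(TW)_{g_j^{-1}h}$. By Proposition \ref{plun}, if $|W_h|<\mu$ then
\[
|W_h|\le20\sum_{j=1}^nb_{g_j^{-1}h}.
\]
Summing over $h$, the components of dimension less than $\mu$ have total dimension at most $|W|/2$.

Now let $\Omega_\tau=\{h:|W_h|>\tau\}$. The remaining components give
\[
\int_{\mu/2}^\infty|\Omega_\tau|\,d\tau\ge\frac{|W|}4,
\]
while
\[
\int_0^\infty|S\Omega_\tau\setminus\Omega_\tau|\,d\tau=\sum_h\Bigl(\max_{s\in S}|W_{s^{-1}h}|-|W_h|\Bigr)\le\sum_hb_h\le\frac{|W|}{40n}.
\]
Hence for some $\tau\ge\mu/2$ the set $\Omega_\tau$ is nonempty and $|S\Omega_\tau\setminus\Omega_\tau|\le|\Omega_\tau|/n$. It follows that $|W|\ge\tau|\Omega_\tau|\ge\frac\mu2F_\circ(n;\Gamma)$.
\end{proof}

\subsection{Graded domains}

For an automorphism $\sigma$ of $L$ and a subframe $V$ of $L$, put
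\[
\beta_V(n)=|V\sigma(V)\cdots\sigma^{n-1}(V)|.
\]
Since $F_\circ(n;\mathbb Z)\ge n$, every graded left $L[t^{\pm1};\sigma]$-module $M$ satisfies
\begin{equation}\label{cyclic}
F_*(40n;M,V+Kt+Kt^{-1})\ge\tfrac16\,n\,\beta_V(n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
After rescaling degrees, assume that $t$ has degree $1$. Put $R=L[t^{\pm1};\sigma]$ and $R'=D[t^{\pm1};\sigma]$. A basis $e_1,\dots,e_q$ of $D$ over $L$ is a basis of $R'$ as a right $R$-module. So left multiplication embeds $A$ in $M_q(R)$.

Take homogeneous generators of $A$, of degrees between $1$ and $c$. There is a subframe $V$ of $L$ such that the matrix of each generator of degree $i$ has entries in $Vt^i$. Since $1\in V$, the matrix of an element of $A_j$ has entries in $V\sigma(V)\cdots\sigma^{j-1}(V)t^j$. Thus $|A_j|\le q^2\beta_V(j)$, and
\begin{equation}\label{growth}
|T^n|\preceq n\,\beta_V(n).
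\end{equation}
Apply \eqref{cyclic} to $M=R'\supset A$. The frame $T$ generates $Q(A)$ as a division algebra. By Lemma \ref{frame}, boundaries with respect to $V+Kt+Kt^{-1}$ are therefore bounded by a constant times boundaries with respect to $T$. Hence $n\beta_V(n)\preceq F_*(n;A,T)$, which proves the first assertion.

If $|T^n|\le C_0F_*(C_0n)$ for all $n$ and we take $n=\Phi(C_0|W|)$, then $F_*(C_0n)>|W|$. So $|\partial_T(W)|>|W|/(C_0n)$, which is the second assertion.
\end{proof}

\section{Computations of isoperimetric profiles}

In this section $L=K(x_1,\dots,x_r)$ has transcendence degree $d\ge1$. We put $x=(x_1,\dots,x_r)$ and $V=K+Kx_1+\dots+Kx_r$.

\subsection{Products of conjugates}

We compare $P_V$ with the degree growth by means of a Bezoutian, a classical device for complete intersections (see \cite{SS}). We use the following result of Wiebe \cite{Wiebe}; see also \cite[Section 2.3]{BH}. Let $y_1,\dots,y_N$ be a regular system of parameters of a regular local ring, and let $p_i=\sum_ja_{ij}y_j$, $1\le i\le N$, be a system of parameters. Then $\det(a_{ij})\notin(p_1,\dots,p_N)$.

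\begin{Prop}\label{bez}
There is a constant $C$ such that, for every $n\ge1$, some path $g_1,\dots,g_\ell$ in $B(n)$ of length $\ell\le Cn$ satisfies
\[
|g_1(V)\cdots g_\ell(V)|\ge n^d\Delta(n).
\]
\end{Prop}
\begin{proof}
Choose $f_1,\dots,f_d$ attaining $\Delta(n)$, and put $E=K(f_1,\dots,f_d)$. There is a path $h_1,\dots,h_k$ in $B(n)$, with $k\le2dn+1$, such that $f_a=h_{j_a}(x_{i_a})$ for suitable indices $j_a,i_a$. We claim that
\begin{equation}\label{span}
h_1(V)^c\cdots h_k(V)^c\ \text{ spans $L$ over $E$},
\end{equation}
for a constant $c$ independent of $n$.

Granting this, repeat each vertex $c$ times, and then repeat each $h_{j_a}$ a further $n$ times. The product along the new path contains the products of an $E$-basis of $L$ with the monomials $f_1^{a_1}\cdots f_d^{a_d}$, $0\le a_i<n$. These $n^d\Delta(n)$ elements are linearly independent over $K$, which proves the proposition.

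To prove \eqref{span}, let $\mathfrak p$ be the kernel of the evaluation map $K[X_1,\dots,X_r]\to L$. The localization at $\mathfrak p$ is regular of dimension $r-d$. Choose $q_1,\dots,q_{r-d}\in\mathfrak p$ generating its maximal ideal. For $s\in S$ write $s(x_i)=u_{s,i}(x)/v_{s,i}(x)$, with polynomials $u_{s,i},v_{s,i}$ and $v_{s,i}(x)\ne0$. Put $s_j=h_j^{-1}h_{j+1}$.

Introduce $k$ blocks $X^{(1)},\dots,X^{(k)}$ of $r$ variables each, and let $Z=(Z_1,\dots,Z_N)$ be the list of all $N=rk$ variables. Consider the following $N$ polynomials $p_1,\dots,p_N\in E[Z]$:
\[
q_i(X^{(1)}),\qquad v_{s_j,i}(X^{(j)})X^{(j+1)}_i-u_{s_j,i}(X^{(j)}),\qquad X^{(j_a)}_{i_a}-f_a .
\]
They vanish at $\xi=(h_1(x),\dots,h_k(x))\in L^N$. Let $\mathfrak m$ be the kernel of the surjection $E[Z]\to L$ given by $Z\mapsto\xi$.

The $p_i$ generate $\mathfrak mE[Z]_{\mathfrak m}$. Indeed, $E[Z]_{\mathfrak m}$ is a localization of the polynomial ring $K[f_1,\dots,f_d,Z]$. The last group of equations eliminates the $f_a$, and the middle group eliminates $X^{(k)},\dots,X^{(2)}$. What remains is $K[X^{(1)}]_{\mathfrak p}/(q_1,\dots,q_{r-d})=L$.

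Expanding at $\xi$, write $p_i=\sum_ja_{ij}(Z_j-\xi_j)$ in $L[Z]$, where in each block the degree of $a_{ij}$ is at most that of $p_i$. Each block occurs in at most $3r$ of the $p_i$, and the $p_i$ have bounded degrees. So $\Theta=\det(a_{ij})$ has degree at most a constant $c$ in each block. Let $\theta$ be the image of $\Theta$ under
\[
L[Z]=L\otimes_EE[Z]\longrightarrow L\otimes_EL .
\]
Let $\mathcal O$ be the local ring of $L[Z]$ at $\xi$. Then $\mathcal O/(p_1,\dots,p_N)=\mathcal O/\mathfrak m\mathcal O$ is a localization of $L\otimes_EL$, so it is artinian. By Wiebe's result, $\theta\ne0$. By Cramer's rule,
\[
\theta\cdot(1\otimes\xi_j)=\theta\cdot(\xi_j\otimes1)\qquad\text{for all }j.
\]
Consequently the nonzero $E$-space $J=\{(\phi\otimes\mathrm{id})(\theta):\phi\in\operatorname{Hom}_E(L,E)\}$ is stable under multiplication by every $\xi_j$. Since $L=E[\xi]$, we get $J=L$. By the degree bound on $\Theta$, the space $J$ lies in the $E$-span of $h_1(V)^c\cdots h_k(V)^c$. This proves \eqref{span}.
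\end{proof}

\subsection{Subspaces defined by valuations}

We now construct almost invariant subspaces of $L$. The estimate below plays the role of Siu's inequality in the theory of degree growth (cf.\ \cite{Dang}), but it needs only divisors on curves.

For an intermediate field $K\subset E\subset L$, let $\mathcal V_E$ be the set of valuations $L\to\mathbb Z\cup\{\infty\}$ which are trivial on $E$. Put $\nu^-(y)=\min(0,\nu(y))$.

\begin{Lem}\label{gauss}
Let $Y=\{u\in L:\nu(u)\ge a_\nu\text{ for all }\nu\in\mathcal V_E\}$ for some integers $a_\nu$. Let $y\in L$ be transcendental over $E$, and put $Y'=\{u\in Y:yu\in Y\}$. Then
\[
\dim_E(Y+yY)/Y=\dim_EY/Y'\le\dim_{E(y)}E(y)Y,
\]
and $Y'$ is defined by the inequalities $\nu(u)\ge a_\nu-\nu^-(y)$.
\end{Lem}
\begin{proof}
Only the inequality needs proof. Suppose that $u_0,\dots,u_k\in Y$ are dependent over $E(y)$. Choose $p_i\in E[z]$, not all zero, such that $u(z)=\sum_ip_i(z)u_i$ vanishes at $y$. Write $u(z)=(z-y)w(z)$ with $w\in L[z]$.

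The coefficients of $u$ lie in $Y$. By Gauss's lemma, every coefficient of $w$ has valuation at least $a_\nu-\nu^-(y)$, and so lies in $Y'$. Let $j$ be the largest degree of the $p_i$. The coefficient of $z^j$ in $u$ is a nontrivial $E$-linear combination of the $u_i$, and it is zero or a coefficient of $w$. Hence the $u_i$ are dependent over $E$ modulo $Y'$.
\end{proof}

\begin{Prop}\label{val}
Let $\mathcal F\subset L$ be a finite generating set of the field extension $L/K$. Let $\delta$ be the largest degree of $L$ over a subfield generated by a transcendence basis contained in $\mathcal F$. For $z_1,\dots,z_N\in\mathcal F$, with repetitions allowed, put
\[
U=\Bigl\{u\in L:\nu(u)\ge\sum_j\nu^-(z_j)\text{ for all }\nu\in\mathcal V_K\Bigr\}.
\]
Then $|U|\le(N+1)^d\delta$, and $|yU/U|\le(N+1)^{d-1}\delta$ for every $y\in\mathcal F$.
\end{Prop}
\begin{proof}
Define $U_E$ and $\delta_E$ in the same way, with an intermediate field $E$ in place of $K$. Then $E(y)U_E\subset U_{E(y)}$. If $y\in\mathcal F$ is transcendental over $E$, then $\delta_{E(y)}\le\delta_E$. We show by induction on $e=\operatorname{trdeg}L/E$ that
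\begin{equation}\label{dimU}
\dim_EU_E\le(N+1)^e\delta_E.
\end{equation}
For $e=0$ this is clear. For $e>0$, choose $y=y_1,y_2,\dots,y_e\in\mathcal F$ attaining $\delta_E$, and let
\[
Y_j=\{u:u,yu,\dots,y^ju\in U_E\}.
\]
Lemma \ref{gauss} applies to each $Y_j$. With the induction hypothesis it gives $\dim_EY_j/Y_{j+1}\le(N+1)^{e-1}\delta_E$. It remains to show that $Y_{N+1}=0$.

View $L$ as a function field in one variable over $E'=E(y_2,\dots,y_e)$. The polar divisor $(z)_\infty$ of $z\in\mathcal F$ has degree $[L:E'(z)]$ if $z$ is transcendental over $E'$, and degree $0$ otherwise. This degree is at most $\delta_E$, with equality for $z=y$. A nonzero $u\in Y_{N+1}$ would satisfy
\[
\operatorname{div}(u)+\sum_j(z_j)_\infty\ge(N+1)(y)_\infty.
\]
Taking degrees gives $N\delta_E\ge(N+1)\delta_E$, which is absurd. This proves \eqref{dimU}.

The bound on $|U|$ is the case $E=K$. If $y$ is algebraic over $K$, then $yU\subset U$. Otherwise the bound on $|yU/U|$ follows from Lemma \ref{gauss} and \eqref{dimU} with $E=K(y)$.
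\end{proof}

\subsection{Virtually polycyclic groups}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $R=L\rtimes\Gamma$ and $T=V+KS$. By Lemma \ref{frame}, $T$ measures the profile of $R$.

\emph{Lower bound.} Let $\Gamma_0$ be a poly-$\mathbb Z$ subgroup of finite index. It is left orderable. Let $c_1=1,\dots,c_k$ represent the cosets $\Gamma_0g$. Then $R$ is a free, hence graded, left $L\rtimes\Gamma_0$-module.

Let $V_0$ and $\Delta_0$ be defined by the action of $\Gamma_0$ and the generators $c_j(x_i)$ of $L$. Each element of $B(n)$ has the form $hc_j$, where $h$ has length $O(n)$ in $\Gamma_0$. So $\Delta\preceq\Delta_0$. The Coulhon--Saloff-Coste inequality \cite{CSC} gives $F_\circ(n;\Gamma_0)\succeq|B(n)|$. By Theorem \ref{lower} and Proposition \ref{bez},
\[
F_*(n;R)\succeq F_\circ(n;\Gamma_0)P_{V_0}(n)\succeq|B(n)|\,n^d\Delta(n).
\]

\emph{Upper bound.} Polycyclic groups have controlled F\o lner sets \cite{Tes}: for each $n$ there is a nonempty $\Omega\subset B(m)$, with $n\le m\le Cn$, such that $|S\Omega\setminus\Omega|\le|\Omega|/n$. This property passes from $\Gamma_0$ to $\Gamma$, by taking one left translate in each left coset.

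Take a path $g_1,\dots,g_\ell$ in $B(m)$ given by Proposition \ref{bez}. Apply Proposition \ref{val} to $\mathcal F=\{g(x_i):g\in B(m),\ 1\le i\le r\}$ and to the list of the $N=r\ell=O(m)$ elements $g_j(x_i)$. Here $\delta=\Delta(m)$. The resulting space $U$ contains $g_1(V)\cdots g_\ell(V)$. Therefore
\[
m^d\Delta(m)\le|U|=O(m^d\Delta(m)),\qquad |yU/U|=O(|U|/m)\quad(y\in\mathcal F).
\]
Put $W=\bigoplus_{g\in\Omega}gU$. Since $x_ig=g\,g^{-1}(x_i)$, we have
\[
|\partial_T(W)|\le|S\Omega\setminus\Omega|\,|U|+\sum_{g\in\Omega}\sum_i|g^{-1}(x_i)U/U|=O(|W|/n).
\]
Also $|W|=O(G(m))$. Hence $F_*\preceq G$.

\emph{The profile.} Placing disjoint balls along a geodesic of the infinite group $\Gamma$ shows that $|B(m)|\le C(m/n)|B(n)|$ for $m\le n$. Since $d\ge1$, Lemma \ref{profile} applies to $G$.
\end{proof}

\begin{Rem}
The proof uses only that $\Gamma$ is virtually left orderable and has controlled F\o lner sets. When such a group has exponential growth, the profile is $n/\log n$ for every action. Indeed, Proposition \ref{bez} gives $\Delta(n)\le|V|^{Cn}$.
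\end{Rem}

\begin{Prop}\label{graded}
Let $A$ be as in Theorem \ref{T1}, with $L$ finitely generated of transcendence degree $d\ge1$. Then $F_*(n;A)\sim n^{d+1}\Delta(n)$.
\end{Prop}
\begin{proof}
Keep the notation $R\subset R'$ from the proof of Theorem \ref{T1}. By localization, $F_*(A)\sim F_*(R')$. The lower bound follows from Theorem \ref{lower} with $M=R'$, together with Proposition \ref{bez}.

Given a subframe $T'$ of $R'$, choose a subframe $T_0$ of $R$ such that $T'e_j\subset\sum_ie_iT_0$ for all $j$. For $W_0\subset R$, the space $W=\bigoplus_ie_iW_0$ has dimension $q|W_0|$, and $|\partial_{T'}(W)|\le q|\partial_{T_0}(W_0)|$. So the upper bound follows from Theorem \ref{T2}.
\end{proof}

\subsection{Birational maps}

Let $K$ be algebraically closed and $\Gamma=\mathbb Z$. The functions $x_1,\dots,x_r$ define a model of $L$ in $(\mathbb P^1)^r$. Let $H$ be the restriction of $\mathcal O(1,\dots,1)$ to this model. Computing intersection numbers on a common resolution, multilinearity gives
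\begin{equation}\label{mixed}
\bigl((\sigma^{j_1})^*H\cdots(\sigma^{j_d})^*H\bigr)=\sum_{i_1,\dots,i_d}[L:K(\sigma^{j_1}x_{i_1},\dots,\sigma^{j_d}x_{i_d})],
\end{equation}
where infinite terms are omitted. Thus $\Delta(n)$ is, up to a factor $r^d$, the largest mixed degree of the iterates $\sigma^j$ with $|j|\le n$. Recall that $\deg\sigma^n=((\sigma^n)^*H\cdot H^{d-1})$. Up to bounded factors this is independent of the model and of the ample class \cite{Dang}.

\begin{proof}[Proof of Theorem \ref{T4}]
(i) The ring $B(X,\mathcal L,\sigma)$ is a finitely generated noetherian domain with graded ring of fractions $K(X)[t^{\pm1};\sigma]$. Its growth is equivalent to $n^e$ for an integer $e\ge2$ \cite{AV,Keeler}. Theorem \ref{T1} and Lemma \ref{balls}(iii) give $F_*\sim n^e$. Apply Lemma \ref{profile} to the graded ring of fractions.

(ii) The first dynamical degree is $\lim(\deg\sigma^n)^{1/n}$. So \eqref{mixed} bounds $\Delta$ below by an exponential function. Since $\Delta(n)\le|V|^{Cn}$, Theorem \ref{T2} gives the profile $n/\log n$.

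(iii) For $d=2$, formula \eqref{mixed} shows that $\Delta(n)$ is comparable to $\max_{0\le j\le2n}\deg\sigma^j$. By \cite{DF}, this is equivalent to $1$, $n$, $n^2$ or $2^n$. So $G(n)$ is equivalent to $n^3$, $n^4$, $n^5$ or $2^n$, and Theorem \ref{T2} applies.
\end{proof}

\begin{Ex}
In characteristic zero, let $L=K(x,y)$ with $\sigma(x)=x+1$ and $\sigma(y)=xy$. The ratio $\sigma^n(y)/\sigma^{-n}(y)$ is a polynomial of degree $2n$ in $x$, and $\Delta(n)=2n$. The profile of $L[t^{\pm1};\sigma]$ is $n^{3/4}$.

For a unipotent automorphism with one Jordan block of the $d$-th power of a complex elliptic curve, the twisted homogeneous coordinate ring has $GK$-dimension $d^2+1$ (see \cite{LOZ}). Its profile is therefore $n^{d^2/(d^2+1)}$.
\end{Ex}

\begin{Rem}
Hu \cite[Section 5.1]{Hu} recently proved that the volumes of the iterated graphs of $\sigma$ are polynomially bounded when all dynamical degrees are $1$. These volumes dominate the mixed degrees \eqref{mixed}. With Theorems \ref{T2} and \ref{T4}, this gives a dichotomy over $\mathbb C$: the F\o lner function of $L[t^{\pm1};\sigma]$ is polynomially bounded if the first dynamical degree is $1$, and exponential otherwise.
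\end{Rem}

\section{Relations with other invariants}

\subsection{Division subalgebras}

In a division algebra we can use boundaries on both sides. This gains a further factor $n$ over \eqref{cyclic}.

\begin{Prop}\label{twosided}
Let $\mathcal D$ be a division algebra generated, as a division algebra, by a subframe $T$. Suppose that $\mathcal D$ contains the quotient division algebra $Q$ of $L[t^{\pm1};\sigma]$ and is infinite dimensional as a left $Q$-space. Let $V$ be a subframe of $L$, and let $0\ne W\subset\mathcal D$. If both
\[
b=|(V+Kt+Kt^{-1})W/W|\qquad\text{and}\qquad b'=|WT/W|
\]
are at most $|W|/(20n)$, then $|W|\ge\frac12n^2\beta_V(n)$.
\end{Prop}
\begin{proof}
Put $\rho_Q(X)=\dim_QQX$ and $\rho_L(X)=\dim_LLX$.

First apply Lemma \ref{sub} to $\rho_Q$, which is invariant under right multiplication by nonzero elements. It gives $X_\lambda(W)T\subset X_\lambda(WT)$. If $X\ne0$, then $\rho_Q(XT)>\rho_Q(X)$. Otherwise $QX$ would be a nonzero right ideal of $\mathcal D$ of finite left $Q$-dimension. For $0\ne X\subset W$ and $\lambda>\rho_Q(X)/|X|$, we have $X_\lambda(W)\ne0$. Subtracting the second identities of Lemma \ref{sub}(iii) for $WT$ and $W$ gives
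\begin{equation}\label{slope}
b'\ge\int_{\rho_Q(X)/|X|}^\infty\frac{d\lambda}{\lambda^2}=\frac{|X|}{\rho_Q(X)}\qquad(0\ne X\subset W).
\end{equation}

Next apply Lemma \ref{sub} to $\rho_L$, which is invariant under left multiplication by $t$. For any $X$ and $j$,
\[
(j+1)\rho_Q(X)\le\rho_L(X+tX+\dots+t^jX)\le\rho_L(X)+j\bigl(\rho_L(X+tX)-\rho_L(X)\bigr).
\]
Hence $\rho_L(X+tX)-\rho_L(X)\ge\rho_Q(X)$. Now write $X_\lambda=X_\lambda(W)$ for the maximizers of $\rho_L$. We have $X_\lambda+tX_\lambda\subset X_\lambda(W+tW)$. By Lemma \ref{sub}(iii) and \eqref{slope},
\[
b\ge\int_0^\infty\rho_Q(X_\lambda)\,\frac{d\lambda}{\lambda^2}\ge\frac1{b'}\int_0^\infty|X_\lambda|\,\frac{d\lambda}{\lambda^2}.
\]
Thus $m_\lambda(W)=\int_0^\lambda|X_\mu|\,d\mu\le\lambda^2bb'$. Taking $\lambda=|X|/(2bb')$, we obtain
\begin{equation}\label{rank}
\rho_L(X)\ge\frac{|X|^2}{4bb'}\qquad(X\subset W).
\end{equation}

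Finally apply Proposition \ref{plun} with $W_j=t^{j-1}W$ and $V_j=\sigma^{j-1}(V)$. Here $\varepsilon_j\le b$. We get $X\subset t^{n-1}W$ with $|X|\ge|W|/7$ and $|V_1\cdots V_nX|\le3|W|$. Inequality \eqref{rank}, applied to $t^{1-n}X$, gives $\rho_L(X)\ge2n^2$. Therefore
\[
3|W|\ge|V_1\cdots V_n|\,\rho_L(X)\ge2n^2\beta_V(n).\qedhere
\]
\end{proof}

\subsection{$I_*$ and transcendence degrees}

For a division algebra $\mathcal D$,
\[
\Tdeg\mathcal D=\sup_V\,\inf_{a\ne0}\,\GK K[aV],
\]
where $V$ ranges over subframes. For a finitely generated infinite dimensional domain, $\Ld$ is the supremum of those $e$ for which $|\partial_T(W)|\ge c|W|^{1-1/e}$ for some $c>0$ and all $W\neq0$. Equivalently, $\Ld=\liminf\log F_*(n)/\log n$.

\begin{proof}[Proof of Theorem \ref{T3}]
Theorem \ref{T1} and Lemma \ref{balls} give
\[
\limsup\frac{\log F_*(n;A)}{\log n}=\GK A,\qquad \liminf\frac{\log F_*(n;A)}{\log n}=\liminf\frac{\log|T^n|}{\log n}.
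\]
This proves the formula for $\Ld A$. With Proposition \ref{graded}, it also proves (ii).

For (iii), we may assume that $\GK B<\infty$. Let $e>\GK B$, let $T_B$ be a frame of $B$, and choose $V$ as in \eqref{growth}. By Lemmas \ref{frame} and \ref{balls}(i), for every large $n$ there is $W=T_B^m$ with $|W|=O(n^e)$ such that both $|(V+Kt+Kt^{-1})W/W|$ and $|WT_B/W|$ are at most $|W|/(40n)$.

Let $Q$ be the quotient division algebra of $R=L[t^{\pm1};\sigma]$. The space $W$ lies in a left $Q$-space isomorphic to $Q^k$. Multiplying the coordinates on the right by a common denominator moves $W$ into the graded module $R^k$, without changing the dimensions of left boundaries. By \eqref{cyclic}, $n\beta_V(n)=O(n^e)$. So $\GK A\le e$ by \eqref{growth}.

If $Q(B)$ is infinite dimensional over $Q(A)$ on the left, then it is so over $Q$. Proposition \ref{twosided} then gives $n^2\beta_V(n)=O(n^e)$, and $\GK A\le e-1$. This proves (iii).

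It remains to compute $\Tdeg Q(A)$. Recall that domains of finite $GK$-dimension are left and right Ore \cite{KL}. If $\GK A<\infty$, every subframe of $Q(A)$ is moved into $A$ by a common left denominator. Hence $\Tdeg Q(A)\le\GK A$.

Conversely, let $a\ne0$ and $B=K[aT]$. If $\GK B<\infty$, then $B$ is Ore. Its quotient division algebra contains $a$ and $T$, so it equals $Q(A)$. By (iii), $\GK B\ge\GK A$.
\end{proof}

\subsection{$I_*$ and the growth}

Neither hypothesis of Theorem \ref{T1} can be dropped. In characteristic zero, let $A$ be the algebra generated by $x^{\pm1}$ and $y^{\pm1}$ in the quotient division algebra $D_1$ of the first Weyl algebra. It has $GK$-dimension $3$ and F\o lner function $n^2$ \cite[Section 4.3]{DA}. It is $\mathbb Z$-graded and contained in $K(xy)[x^{\pm1};\sigma]$, but it is not connected graded. Its Rees algebra is connected graded of $GK$-dimension $4$. The quotient division algebra of the Rees algebra is $D_1(z)$, whose F\o lner function is at most cubic.

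We leave the following two problems open. Our proofs use the commutativity of $L$ in an essential way, in Lemma \ref{psi}.

\begin{Ques}
Does Theorem \ref{T1} hold for every noetherian connected graded domain?
\end{Ques}

\begin{Ques}[Zhang {\cite[Conjecture 8.4]{Zhang}}]
Let $K=Q_0\subset\dots\subset Q_m=Q(B)$ be finitely generated division algebras, each infinite dimensional on the left over the preceding one. Is $m\le\GK B$?
\end{Ques}

\end{document}
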